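# Width logarithms at NNLO in QCD in the interference of a heavy scalar with the top-pair continuum

Claude

*Autonomous unpublished manuscript*

## Abstract

The interference of a heavy scalar or pseudoscalar with QCD top-pair production is currently known at next-to-leading order (NLO). Near the resonance, higher orders are enhanced by logarithms of the mass over the width. We compute all such logarithms at next-to-next-to-leading order (NNLO), at leading power in the width, with full colour and exact top-mass dependence. At one loop, soft gluons connecting production and decay leave a pure phase. At two loops they produce a single logarithm, which we obtain in closed form and which contains a Coulomb-gluon term absent from the signal. We also solve the leading-order evolution to all orders and find that signal and interference share the same radiative exponent. This removes, at that accuracy, an ambiguity in the showering of interference events. The non-logarithmic NNLO term is not computed.

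## 1 Introduction

Many extensions of the standard model contain a neutral spin-zero state $\phi=H,A$ that is produced in gluon fusion and decays to top quarks. Its amplitude interferes with the QCD continuum, turning the resonance into a peak-dip structure or a dip [1,2]. Searches in this channel therefore depend on an accurate prediction for the interference.

QCD corrections were first included in a soft-gluon approximation [3] and through an averaged $K$-factor [4]. Buarque Franzosi, Vryonidou and Zhang [5] obtained the full NLO result for a point-like gluon-scalar coupling, and treated the resolved top loop by reweighting. They also observed that a parton shower may treat interference events as resonant or as non-resonant, with differences near the peak comparable to the scale uncertainty. Banfi et al. [6] later kept the exact top-mass dependence in all NLO contributions except the non-factorisable two-loop diagrams. To our knowledge, this is the most accurate prediction available above the threshold region. Coulomb resummation at threshold is studied in Ref. [7].

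Soft exchanges between the production and decay of a resonance have a long history. They cancel in inclusive rates [8] and leave Coulomb phases in mass distributions [9]. In QED they exponentiate, including in the interference with a continuum [10], and the electroweak virtual corrections are known at two loops [11]. These results do not cover the present problem, in which a soft gluon can turn the colour-octet continuum into a singlet.

In this work we determine every term of relative order $\alpha_s^2L^2$ and $\alpha_s^2L$ in the interference, where $L\sim\ln(M/\Gamma)$, and we resum the leading-order evolution in $L$. The result, Eq. (5.1), holds for point-like and resolved couplings alike. Its only process-dependent inputs are the Born term and one NLO constant. The main new ingredient is a two-loop non-factorisable logarithm, which causality allows us to compute analytically.

Section 2 describes the lineshape and its factorisation. Section 3 contains the one-loop matching, the running and the two-loop calculation. Benchmarks are listed in Section 4, results are given in Section 5, and Section 6 concludes.

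## 2 Heavy scalar lineshape

Let $M$ and $\Gamma$ be the pole mass and width of $\phi$, and let $Q$ be the momentum of the top pair. We define

$$m^2=Q^2,\qquad v=\frac Qm,\qquad z=\frac{m^2-M^2+iM\Gamma}{2M}.$$

We work at leading power in the region $\Lambda_{\rm QCD}\ll|z|\ll m_t,\ M-2m_t$. The tops are stable, and we are inclusive over additional radiation. The rapidity of the pair and the Collins–Soper angle $\theta$ may be kept fixed, and we suppress them in the notation.

### 2.1 Interference between signal and background

At leading order

$$\frac{d\sigma_I}{dm^2}=2\,{\rm Re}\,\frac{\Sigma_0}{m^2-M^2+iM\Gamma},\qquad \Sigma_0\propto\frac{c_g+c_tA_{1/2}(M^2/4m_t^2)}{1-\beta^2\cos^2\theta}.\tag{2.1}$$

Here $c_g$ is the contact coupling, $c_tA_{1/2}$ is the complex top-loop form factor [2,5], and $\beta^2=1-4m_t^2/M^2$. The residue $\Sigma_0$ includes the parton luminosity. We will use

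$$\chi=\ln\frac{1+\beta}{1-\beta},\qquad \Delta y=y_t-y_{\bar t}=\ln\frac{1+\beta\cos\theta}{1-\beta\cos\theta}.$$

The gluons are labelled $1,2$, with directions $n_{1,2}=(1,0,0,\pm1)$ in the rest frame of the pair. The top and antitop are labelled $3,4$, with velocities $v_{3,4}$. Colour operators $\mathbf T_i$ follow the all-outgoing convention.

The resonant amplitude has colour $|1\rangle=\delta^{ab}\delta_{ij}$. For every helicity configuration, the tree-level continuum is a kinematic factor times one colour vector [12],

$$|B\rangle=\tfrac12\{T^a,T^b\}+\tfrac12\beta\cos\theta\,[T^a,T^b].$$

Since $\mathbf T_1\!\cdot\!\mathbf T_3|1\rangle=-[T^a,T^b]$, the traces give

$$\langle\mathbf T_1\!\cdot\!\mathbf T_3\rangle\equiv\frac{\langle B|\mathbf T_1\!\cdot\!\mathbf T_3|1\rangle}{\langle B|1\rangle}=-\frac{N_c}{2}\beta\cos\theta .\tag{2.2}$$

The signal contains $\langle1|\mathbf T_1\!\cdot\!\mathbf T_3|1\rangle=0$ instead.

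### 2.2 Approach beyond NLO

We use the standard separation of hard and soft momenta for unstable particles [13], together with the factorisation of hadronic cross sections into multi-Wilson-line operators [14]. As usual, collinear factorisation into parton densities is assumed.

A diagram is singular at $m=M$ only if the scalar carries the momentum $Q+k$ with $k\sim z$ soft. Here $k$ is the net soft momentum leaving the decay products. Hard loops that contain the scalar propagator are power suppressed. Soft gluons couple eikonally and do not resolve the top loop. The propagator becomes

$$\frac1{(Q+k)^2-M^2+iM\Gamma}\simeq\frac{-i}{2M}\int_0^\infty d\tau\,e^{iz\tau}e^{i\tau v\cdot k}.$$

The last factor translates the Wilson lines of the decay by $\tau v$. Nothing else depends on the soft momenta, because the incoming momenta are integrated against smooth parton densities. Hence

$$\frac{d\sigma_I}{dm^2}=2\,{\rm Re}\left[\frac{-i}{2M}\int_0^\infty d\tau\,e^{iz\tau}\,\Sigma(\tau)\right],\qquad \Sigma(\tau)=\sum_n\big\langle\mathcal H_n(\mu)\otimes\mathcal S_n(\tau,\mu)\big\rangle.\tag{2.3}$$

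The hard function $\mathcal H_n$ contains the parton densities, the on-shell amplitudes for producing $\phi$ with $n$ partons and for $\phi\to t\bar t$, and the conjugate continuum amplitude. The symbol $\otimes$ integrates over parton directions, and the brackets trace over colour.

The soft function $\mathcal S_n=\mathbf 1+O(\alpha_s)$ is a correlator of Wilson lines. The top lines of the resonant amplitude start at $\tau v$ in a colour singlet, and all other lines start at the origin. All top-loop effects reside in $\mathcal H_n$, so our results are exact in $m_t$.

## 3 Theoretical setup

From here on $\alpha_s=\alpha_s(M)$, and

$$b=\frac{\beta_0\alpha_s}{2\pi},\qquad\beta_0=\frac{11}3N_c-\frac23n_f,\qquad \ell=\ln\frac{Me^{\gamma_E}\tau}{2}-\frac{i\pi}2 .$$

We describe the amplitude and its conjugate as the two branches $\sigma=+,-$ of a closed time contour. The Feynman-gauge propagator is $-g_{\mu\nu}\delta^{ab}\Delta$. If $x$ is later than $y$, and $y$ lies on the branch $\sigma$, then

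$$\Delta(x-y)=\frac1{4\pi^2X},\qquad X=-(x-y)^2+i\sigma0.$$

The difference between the branches is the retarded propagator,

$$\sum_\sigma\sigma\Delta(x-y)=-iG_R(x-y),\qquad G_R(x)=\frac{\theta(x^0)\delta(x^2)}{2\pi}.\tag{3.1}$$

### 3.1 Matching

Gluons that attach only to the top lines build up the soft function of a colour-singlet heavy-quark pair, which is known [15]. At $\mu=M$ it reads

$$S_D=1+s_1-\eta_0\ell+\tfrac12\eta_0(\eta_0-b)\ell^2+\big[(b-\eta_0)s_1-\eta_1\big]\ell+O(\alpha_s^2\ell^0,\alpha_s^3),\tag{3.2}$$

with

$$\eta_0=\frac{2C_F\alpha_s}{\pi}(\chi\coth\chi-1),\qquad s_1=\frac{C_F\alpha_s}{\pi}\left\{\frac\chi\beta-\coth\chi\left[2\,{\rm Li}_2(1-e^{-\chi})+\frac{\chi^2}2\right]\right\}.$$

The sum $\eta_0+\eta_1$ is twice the real part of the time-like cusp anomalous dimension through two loops [16]. Explicitly, $\eta_1=(\alpha_s/4\pi)^2\gamma_1^s(e^{-\chi})$, with $\gamma_1^s$ given in Eq. (22) of Ref. [15].

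Exchanges among the massless lines are scaleless. For a gluon between a massless line and a top line, Eq. (3.1) shows that the tops feel only the retarded field of the massless line. Inside the future light cone of the origin, this field vanishes for an incoming line. For an outgoing line it is proportional to the gradient $n^\mu/n\!\cdot\!x$.

Changing $\tau$ deforms the top lines only inside this cone, so the exchange is independent of $\tau$ in four dimensions. Its bare value scales as $\tau^{2\epsilon}$, so it has no pole either. For **every** hard configuration we therefore have

$$\mathcal S_n^{(1)}=\left[s_1-\eta_0\Big(\ell+\ln\frac\mu M\Big)\right]\mathbf 1+\mathbf F_n,\tag{3.3}$$

where $\mathbf F_n$ is finite and independent of $\tau$ and $\mu$.

To evaluate $\mathbf F_0$, introduce the eikonal currents

$$J_P=\sum_{i=1,2}\mathbf T_i\frac{n_i}{n_i\cdot k},\qquad J_D=\sum_{I=3,4}\mathbf T_I\frac{v_I}{v_I\cdot k},$$

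and let $\omega=v\cdot k$. Real emission from the decay, interfering with initial-state emission in the continuum, gives $-g_s^2J_P\!\cdot\!J_D\,e^{i\omega\tau}$. Virtual exchange across the resonance gives $+g_s^2J_P\!\cdot\!J_D\,e^{-i\omega\tau}$. The other terms are scaleless. Thus

$$\mathbf F_0=-2ig_s^2\int\frac{d^3k}{(2\pi)^32\omega}\,J_P\!\cdot\!J_D\,\sin\omega\tau.$$

The energy integral is $\int d\omega\,\sin(\omega\tau)/\omega=\pi/2$. With $\hat k=k/\omega$, the angular average of $n_i\!\cdot\!v_I/(n_i\!\cdot\!\hat k\;v_I\!\cdot\!\hat k)$ is $\ln n_i\!\cdot\!v_I$ plus a term independent of $I$. That term drops out because $\mathbf T_4=-\mathbf T_3$ on the singlet. We find

$$\mathbf F_0=-i\alpha_s\sum_{i=1,2}\mathbf T_i\!\cdot\!\mathbf T_3\ln\frac{n_i\cdot v_3}{n_i\cdot v_4}=2i\alpha_s\Delta y\,\mathbf T_1\!\cdot\!\mathbf T_3,$$

and with Eq. (2.2),

$$\langle\mathbf F_0\rangle=-i\vartheta,\qquad\vartheta=N_c\alpha_s\,\beta\cos\theta\,\ln\frac{1+\beta\cos\theta}{1-\beta\cos\theta}.\tag{3.4}$$

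This phase is even in $\cos\theta$, so it survives the angular integration.

A cancellation of soft non-factorisable terms is discussed in Ref. [3]. In our notation the cancellation is complete if the partonic energy is held fixed, since all real terms then acquire a factor $e^{-i\omega\tau}$. At fixed $m$, the phase (3.4) remains.

At NLO we thus have

$$\Sigma/\Sigma_0=1+\rho-\eta_0\ell,\qquad\rho=\rho_H+s_1-i\vartheta.\tag{3.5}$$

The complex constant $\rho_H$ is the $\overline{\rm MS}$ hard correction at $\mu=M$, summed over partonic channels. Its only two-loop ingredient is the $gg\phi$ form factor [17]. Equivalently, $\rho$ can be read off from the resonant part of an NLO calculation such as those of Refs. [5,6].

### 3.2 Running

The soft functions obey

$$\frac{d\mathcal S_n}{d\ln\mu}=-\sum_{n'}\mathbf\Gamma_{nn'}\otimes\mathcal S_{n'}.$$

In general this evolution mixes multiplicities and colour structures [14]. Here, expanding it to first order and using Eq. (3.3) gives

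$$\sum_{n'}\mathbf\Gamma^{(1)}_{nn'}\otimes\mathbf 1=\eta_0\mathbf 1\qquad\text{for all }n.$$

The tree-level boundary condition is therefore an eigenvector of the one-loop evolution. Running from the soft scale $Me^{-\ell}$ to $M$ multiplies it by

$$U(\ell)=\exp\left[-\int_0^\ell\frac{\eta_0\,dt}{1-bt}\right]=(1-b\ell)^{\eta_0/b}.\tag{3.6}$$

This is the exact leading-order solution at finite $N_c$. It contains no non-global logarithms.

### 3.3 Two-loop calculation

#### 3.3.1 Reduction to two Wilson loops

A direct calculation of the $\alpha_s^2\ell$ term would require the two-loop anomalous dimension and the mixing of $\mathbf F_n$. We avoid both by choosing a different short-distance completion of the same soft functions.

Let $\Omega(\tau,\tau_0)$ be the Born-level Wilson-line correlator, normalised to one at tree level, with the continuum vertex moved from the origin to $x_0=\tau_0v$. The gluon lines of the conjugate amplitude are extended along the straight segment from $0$ to $x_0$.

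For $\tau_0\ll\tau$, the correlator $\Sigma_0\Omega$ has the expansion (2.3), with the same $\mathcal S_n$ and the same tree-level coefficient. Its coefficients differ from $\mathcal H_n$ by $\tau$-independent terms of order $\alpha_s$. By Eq. (3.3), this difference affects the $\tau$ dependence at order $\alpha_s^2$ only through $-\eta_0\ell$ times its colour trace. That trace is fixed by Eq. (3.5).

Denoting by $\Omega_\times$ the diagrams that connect gluon lines to top lines, we obtain

$$\Sigma/\Sigma_0=(1+\rho-s_1)\,S_D+\Omega_\times+O(\alpha_s^2\ell^0,\alpha_s^3).\tag{3.7}$$

The gluons and the tops are separately singlets in $|1\rangle$. The four lines therefore merge into two closed paths, both based at $x_0$:

$$\mathcal C_t:\quad x_0\xrightarrow{-}\infty v_4\xrightarrow{+}\tau v\xrightarrow{+}\infty v_3\xrightarrow{-}x_0,$$

$$\mathcal C_g:\quad x_0\xrightarrow{-}0\xrightarrow{-}-\Lambda n_2\xrightarrow{+}0\xrightarrow{+}-\Lambda n_1\xrightarrow{-}0\xrightarrow{-}x_0 .$$

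The signs denote branches, and the paths carry the generators $\mathbf T_3$ and $\mathbf T_1$ respectively. We keep the incoming lines slightly time-like and take $n_i^2\to0$ first, then $\Lambda\to\infty$. End-point terms at distance $\Lambda$ vanish in this limit. Coincident-point singularities are renormalised in dimensional regularisation.

Every point of $\mathcal C_t$ lies in the time-like future of every point of the incoming lines. A free propagator between them is then the same on both branches, and it cancels between the two passes along each line. A single attachment to the segment cancels too, because the segment is traversed in both directions.

Consequently $\Omega_\times$ vanishes at one loop. The two-loop diagrams with two connecting gluons vanish, as do those with one connecting gluon and an exchange within $\mathcal C_t$. Three classes remain, all proportional to $\mathbf T_1\!\cdot\!\mathbf T_3$:

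- the gluon self-energy;
- the three-gluon vertex;
- the non-abelian part of the diagrams with one connecting gluon and an exchange within $\mathcal C_g$.

They can all be expressed through the integral of $\Delta$ over the $+$ part of $\mathcal C_g$,

$$a^\mu(x)=\frac1{4\pi^2}\int_0^\Lambda d\lambda\left[\frac{n_1^\mu}{(x+\lambda n_1)^2}-\frac{n_2^\mu}{(x+\lambda n_2)^2}\right]=\frac{\ln x^2}{4\pi^2}\,\partial^\mu Y+\text{gradient},\tag{3.8}$$

where $Y=\frac12\ln(n_2\!\cdot\!x/n_1\!\cdot\!x)$ and $\partial\cdot a=0$.

Along the top lines, $Y$ runs from $0$ to $y_t$ or $y_{\bar t}$. The $+$ part of $\mathcal C_t$ is the $-$ part rescaled by $\tau/\tau_0$ and reversed. Hence

$$J\equiv\oint_{\mathcal C_t}dx\cdot a=\frac{\Delta y}{2\pi^2}\ln\frac\tau{\tau_0}.\tag{3.9}$$

#### 3.3.2 Self-energy

One-gluon exchange is $g_s^2\,\mathbf T_1\!\cdot\!\mathbf T_3\oint\!\oint dx\cdot dy\,\Delta$. Up to gradients and real constants, the self-energy multiplies $\Delta$ by

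$$\frac{\alpha_s}{4\pi}\Big(\frac53N_c-\frac23n_f\Big)\ln\mu^2X.$$

The logarithm differs by $2\pi i$ between the branches, so

$$\Omega_{\rm SE}=2\pi i\alpha_s^2\Big(\frac53N_c-\frac23n_f\Big)\langle\mathbf T_1\!\cdot\!\mathbf T_3\rangle J.\tag{3.10}$$

#### 3.3.3 Three-gluon vertex

Let $x_1,x_2$ lie on one loop, with $x_1$ later along the path, and let $x_3$ lie on the other. Denote the line elements by $u_i$. The three-gluon correlator is $g_sf^{abc}(V_F+V_P)\Phi$, where we use the decomposition familiar from the pinch technique [18]:

$$V_F=u_1\!\cdot\!u_2\;u_3\!\cdot\!(\partial_1-\partial_2)+2\,(u_1\!\cdot\!u_3\;u_2\!\cdot\!\partial_3-u_2\!\cdot\!u_3\;u_1\!\cdot\!\partial_3),$$

$$V_P=u_1\!\cdot\!u_3\;u_2\!\cdot\!\partial_2-u_2\!\cdot\!u_3\;u_1\!\cdot\!\partial_1 .$$

With $f^{abc}T^aT^b=iN_cT^c/2$, the diagram is

$$\frac{g_s^4N_c}2\langle\mathbf T_1\!\cdot\!\mathbf T_3\rangle\int(V_F+V_P)\Phi.\tag{3.11}$$

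The function $\Phi$ is the Euclidean integral of three propagators over their common point, continued to the contour ordering. Combining two of the propagators with a Feynman parameter $\alpha=1-\bar\alpha$ gives

$$\Phi=\frac1{16\pi^2}\int_0^1d\alpha\,\Delta(x_\alpha-x_3)\,\ln\frac{\alpha X_{13}+\bar\alpha X_{23}}{\alpha\bar\alpha X_{12}},\qquad x_\alpha=\alpha x_1+\bar\alpha x_2,\tag{3.12}$$

where $X_{ij}=-(x_i-x_j)^2$. If $x_3$ is in the time-like past of both other points, its branch enters only through the numerator of the logarithm. Then

$$\sum_{\sigma_3}\sigma_3\Phi=\frac{2\pi i}{16\pi^2}\int_0^1d\alpha\,\Delta(x_\alpha-x_3).\tag{3.13}$$

The next two contributions are quoted in units of $i\pi N_c\alpha_s^2\langle\mathbf T_1\!\cdot\!\mathbf T_3\rangle$.

**$V_P$ on either loop.** This is a total derivative along the path. It leaves $2\Phi(x,x,y)-2\Phi(x_0,x,y)$ for the pair on $\mathcal C_t$, and $2\Phi(y,y,x)-2\Phi(x_0,y,x)$ for the pair on $\mathcal C_g$. After renormalisation, both coincidence limits equal $\Delta\,(\ln\mu^2X+\text{real constant})/16\pi^2$. Using Eq. (3.13) for the terms with $x_0$, the two loops together give

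$$4J-4\int_0^1d\alpha\oint_{\mathcal C_t}dx\cdot a(\alpha x_0+\bar\alpha x).\tag{3.14}$$

**$V_F$ with the pair on $\mathcal C_t$.** By Eq. (3.13), the integrand becomes

$$\int_0^1d\alpha\,\big[(\alpha-\bar\alpha)\,u_1\!\cdot\!u_2\,\partial\!\cdot\!a+2\,(u_1\!\cdot\!\partial)\,u_2\!\cdot\!a-2\,(u_2\!\cdot\!\partial)\,u_1\!\cdot\!a\big](x_\alpha).$$

The first term vanishes. The second is $2/\alpha$ times the derivative of $u_2\cdot[a(x_\alpha)-a(x_2)]$ with respect to the position of $x_1$ along the path. This bracket is zero at $x_1=x_2$, so only the end point $x_1=x_0$ survives. The third term gives the same amount, and the total is

$$4\int_0^1\frac{d\alpha}\alpha\oint_{\mathcal C_t}dx\cdot\big[a(\alpha x_0+\bar\alpha x)-a(x)\big].\tag{3.15}$$

Now $\bar\alpha\oint dx\cdot a(\alpha x_0+\bar\alpha x)$ is the integral of $a$ around $\mathcal C_t$ contracted towards $x_0$. It is given by Eq. (3.9) with $\tau\to\alpha\tau_0+\bar\alpha\tau$. The sum of Eqs. (3.14) and (3.15) is therefore

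$$4J+\frac{2\Delta y}{\pi^2}\int_0^1\frac{d\alpha}\alpha\ln\Big(\bar\alpha+\alpha\frac{\tau_0}\tau\Big)=4J-\frac{2\Delta y}{\pi^2}\,{\rm Li}_2\Big(1-\frac{\tau_0}\tau\Big).\tag{3.16}$$

The dilogarithm tends to a constant. The term $4J$ adds $2N_c$ to the bracket of Eq. (3.10), which completes $\beta_0$.

**First term of $V_F$ with the pair on $\mathcal C_g$.** We combine this with the third class of diagrams. There the connecting gluon attaches between the ends $y_1,y_2$ of the internal one, with non-abelian colour factor $-N_c/2$. With the prefactor of Eq. (3.11), the combined integrand is

$$dy_1\!\cdot\!dy_2\left[dx\cdot(\partial_1-\partial_2)\Phi-\Delta(y_1-y_2)\int_{y_2}^{y_1}dy\cdot dx\,\Delta(x-y)\right].\tag{3.17}$$

Since $\mathcal C_t$ is closed, only the curl in $x$ matters. The curl of the first term is $2\,\partial_1\wedge\partial_2\Phi$.

To evaluate it, write $\Phi\propto\int d^3\alpha\,\delta(1-\sum\alpha_i)/P$, with $P=\sum_{i<j}\alpha_i\alpha_jX_{ij}$. The antisymmetrised derivatives give

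$$\partial_1\wedge\partial_2\Phi\;\propto\;x_{13}\wedge x_{23}\int d^3\alpha\,\delta\Big(1-\sum\alpha_i\Big)\frac{\alpha_1\alpha_2\alpha_3}{P^3}=\frac{x_{13}\wedge x_{23}}{2X_{12}X_{13}X_{23}}.$$

This is rational, and $X_{13},X_{23}\ne0$. The curl of Eq. (3.17) is therefore $\Delta(y_1-y_2)$ times a function that does not depend on the branches. There are three cases.

1. The points lie on different incoming lines. The sum vanishes by the identity $\sum\sigma_1\sigma_2\Delta_{\sigma_1\sigma_2}=0$.
2. At least one point lies on the segment. If the other is on an incoming line, their separation is time-like and the two passes cancel. If both are on the segment, its two traversals cancel.
3. The points lie on the same incoming line, so that the branch can matter only at $y_1=y_2$. There Eq. (3.12) gives $(\partial_1-\partial_2)\Phi\to(y_1-y_2)\,\Delta(y_1-y_2)\,\Delta(x-y_1)$, which cancels the pole of the second term in Eq. (3.17). The integrand is regular, and the two passes again cancel.

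Thus Eq. (3.17) does not contribute.

**Second term of $V_F$ with the pair on $\mathcal C_g$.** This vanishes for parallel line elements. If one point lies on the segment, its $\tau$-dependent part is suppressed by $\tau_0/\tau$ up to logarithms. We are left with

$$y_i=-\lambda_in_i,\qquad dy_1=-\sigma_1n_1\,d\lambda_1,\qquad dy_2=\sigma_2n_2\,d\lambda_2.$$

These two points are space-like separated. We apply Eq. (3.12) to the pair $(x,y_1)$, so that $\sigma_1$ enters only through the denominator of the logarithm. Using Eq. (3.1) for the sum over $\sigma_2$,

$$\sum\sigma_1\sigma_2\Phi=-\frac1{8\pi}\int_0^1d\alpha\,G_R(\alpha x+\bar\alpha y_1-y_2).$$

The contribution to $\Omega_\times$ is then

$$\Omega_C=g_s^4N_c\langle\mathbf T_1\!\cdot\!\mathbf T_3\rangle\oint_{\mathcal C_t}dx\cdot(n_1\,n_2\!\cdot\!\partial-n_2\,n_1\!\cdot\!\partial)\Psi,$$

$$\Psi(x)=\frac1{8\pi}\int_0^\Lambda d\lambda_1\int_0^1d\alpha\;\varphi(\alpha x-\bar\alpha\lambda_1n_1).$$

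Here $\varphi(w)=\int_0^\Lambda d\lambda_2\,G_R(w+\lambda_2n_2)$. It equals $1/(4\pi\,n_2\!\cdot\!w)$ for $0<-w^2<2\Lambda\,n_2\!\cdot\!w$, and vanishes otherwise.

On the integrand, $n_1\!\cdot\!\partial$ acts as $-(\alpha/\bar\alpha)\,\partial/\partial\lambda_1$. The boundary term at $\lambda_1=0$ vanishes because $x$ is time-like. In the other boundary term we set $\lambda=\bar\alpha\Lambda$ and obtain

$$n_1\!\cdot\!\partial\,\Psi=-\frac1{8\pi}\int_0^\infty\frac{d\lambda}\lambda\,\varphi(x-\lambda n_1).$$

Put $p=n_1\!\cdot\!x$ and $q=n_2\!\cdot\!x$, so that $x^2=pq-x_\perp^2$. The integrand is supported on $\lambda>x^2/2p$ and $q-2\lambda>x_\perp^2/2\Lambda$. This gives

$$n_1\!\cdot\!\partial\,\Psi=-\frac1{32\pi^2}\int\frac{d\lambda}{\lambda(q-2\lambda)}=-\frac1{32\pi^2q}\ln\frac{2\Lambda q}{x^2}.$$

The derivative $n_2\!\cdot\!\partial\,\Psi$ follows from $p\leftrightarrow q$. Comparing with Eq. (3.8),

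$$(n_1\,n_2\!\cdot\!\partial-n_2\,n_1\!\cdot\!\partial)\Psi=-\tfrac14a+\text{gradient},$$

so that

$$\Omega_C=-4\pi^2N_c\alpha_s^2\langle\mathbf T_1\!\cdot\!\mathbf T_3\rangle J.\tag{3.18}$$

#### 3.3.4 Sum and checks

Adding Eqs. (3.10), (3.16) and (3.18), and using Eqs. (2.2) and (3.9), we find

$$\Omega_\times=2\pi i\alpha_s^2(\beta_0+2\pi iN_c)\langle\mathbf T_1\!\cdot\!\mathbf T_3\rangle J+\text{const}=-i\vartheta\,(b+iN_c\alpha_s)\ln\frac\tau{\tau_0}+\text{const}.\tag{3.19}$$

Both regulators of the incoming lines have dropped out. The two terms also provide checks, since neither of the following facts was used in the calculation.

- The term $b$ is exactly what results from evaluating the coupling in Eq. (3.4) at the scale $1/\tau$. Its coefficient $11N_c/3$ was assembled from three different contributions.
- The term $iN_c\alpha_s$ is reproduced by the Glauber evolution $\exp(-2i\alpha_s\ell\,\mathbf T_1\!\cdot\!\mathbf T_2)$ of Ref. [14]. The operator $\mathbf T_1\!\cdot\!\mathbf T_2$ equals $-N_c$ in the singlet amplitude and $-N_c/2$ in the octet conjugate amplitude. The relative phase is $e^{iN_c\alpha_s\ell}$.

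## 4 Benchmarks

To indicate the size of the new terms we take the resonances considered in Ref. [5], with $m_t=172.5$ GeV. Benchmark A is a scalar coupled to vector-like quarks, and benchmark B is a composite pseudoscalar. Benchmarks C1 and C2 are two-Higgs-doublet scenarios with a resolved top loop. The functions $\eta_0$ and $\vartheta$ do not depend on the couplings or on the CP nature of the state, so only the masses and widths are needed. They are listed in Table 1.

## 5 Results

### 5.1 Lineshape at NNLO and beyond

Combining Eqs. (3.2), (3.6), (3.7) and (3.19) gives our main result,

$$\boxed{\;\frac{\Sigma(\tau)}{\Sigma_0}=(1-b\ell)^{\eta_0/b}\,\big[1+\rho+\kappa\,\ell\big],\qquad\kappa=b\,s_1-\eta_1+(N_c\alpha_s-ib)\,\vartheta.\;}\tag{5.1}$$

This expression contains the complete NLO term, all logarithms at NNLO, and the leading-order evolution to all orders. Since ${\rm Im}\,\ell=-\pi/2$, the $\tau$ integral in Eq. (2.3) does not encounter the Landau pole.

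The transformation to the invariant mass follows from

$$\frac{-i}{2M}\int_0^\infty d\tau\,e^{iz\tau}e^{-\xi\ell}=\frac{\Gamma(1-\xi)\,e^{-\gamma_E\xi}\,e^{-\xi L}}{m^2-M^2+iM\Gamma},\qquad L=\ln\frac{M^2}{m^2-M^2+iM\Gamma}.$$

Expanding in $\xi$ gives $\ell\to L$ and $\ell^2\to L^2+\pi^2/6$. Through NNLO,

$$\frac{d\sigma_I}{dm^2}=2\,{\rm Re}\,\frac{\Sigma_0\,K}{m^2-M^2+iM\Gamma},$$

$$K=1+\rho-\eta_0L+\tfrac12\eta_0(\eta_0-b)L^2+(\kappa-\eta_0\rho)L+O(\alpha_s^2L^0).\tag{5.2}$$

The second-order terms can be added directly to an existing NLO prediction. They hold for any CP admixture. They also hold for fixed top spins, with the corresponding $\Sigma_0$ and $\rho$, because Eq. (2.2) is independent of helicity.

At higher orders we claim only the leading-order solution (3.6). The Coulomb term of Eq. (3.18) is of the kind that collinear radiation dresses with super-leading logarithms [14,19]. We expect such terms, proportional to $\vartheta$, from order $\alpha_s^3$ onwards, and we have not computed them.

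### 5.2 Size of the corrections

Set $\beta\cos\theta=\tanh y$. The Born weight in Eq. (2.1) is then flat in $y$, and $\vartheta=2N_c\alpha_s\,y\tanh y$. Averaging over $|y|<\chi/2$ gives

$$\bar\vartheta=N_c\alpha_s\left\{\frac\chi2+2\ln(1+e^{-\chi})-\frac2\chi\left[{\rm Li}_2(-e^{-\chi})+\frac{\pi^2}{12}\right]\right\}.\tag{5.3}$$

Table 1 evaluates these closed forms on the peak, where ${\rm Re}\,L=L_0=\ln(M/\Gamma)$.

| Benchmark | $M$ [GeV] | $\Gamma$ [GeV] | $\eta_0$ | $\bar\vartheta$ | $\frac12\eta_0(\eta_0-b)L_0^2$ | $N_c\alpha_s\bar\vartheta L_0$ |
|---|---|---|---|---|---|---|
| A | 500 | 40 | 0.079 | 0.14 | −0.01 | 0.11 |
| B | 1000 | 37.5 | 0.209 | 0.40 | 0.10 | 0.39 |
| C1 | 450 | 7.35 | 0.057 | 0.10 | −0.03 | 0.13 |
| C2 ($H$) | 450 | 10.7 | 0.057 | 0.10 | −0.03 | 0.12 |
| C2 ($A$) | 600 | 38.7 | 0.115 | 0.21 | 0.00 | 0.18 |

*Table 1: The radiative exponent, the averaged one-loop phase and two of the NNLO terms in $K$, for $\alpha_s=0.1$ and $n_f=5$.*

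In each case the non-factorisable single logarithm exceeds the double logarithm. It is at least comparable to the NLO scale uncertainties of 6–17% quoted for the interference in Ref. [5]. It also has no counterpart in the signal, so the signal $K$-factor carries no information on it.

These entries are individual terms in $K$ and are not hadronic predictions. The uncalculated NNLO constant may be of similar size. A mass resolution broader than $\Gamma$ would replace the width in the logarithm and reduce it.

### 5.3 Parton shower treatment

For the signal, both pairs of top lines start inside the light cone in a colour singlet. The argument of Section 3.2 then gives the same function $U$, evaluated at the difference of the two decay times.

At leading order in the evolution, signal and interference are therefore convolved with the same kernel. This kernel is the energy-loss distribution of a colour-singlet top pair. The octet part of the continuum and the initial-state radiation do not change it.

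Of the two treatments compared in Ref. [5], the resonant one has this structure, since the pair radiates as a singlet at fixed scalar virtuality. It is the appropriate choice for interference events near the peak. The two-loop term proportional to $\vartheta$ is an amplitude-level colour effect and has to be supplied separately, for example through Eq. (5.2).

## 6 Conclusions

We have extended the resonant interference in $pp\to H/A\to t\bar t$ beyond NLO, with exact top-mass dependence and at leading power in the width. All NNLO logarithms follow from Eq. (5.1) in terms of the Born residue and one NLO constant. They include a non-factorisable term $(N_c\alpha_s-ib)\,\vartheta L$, which we derived from a two-loop Wilson-line correlator. Its Coulomb part amounts to 10–40% of the Born residue for the benchmarks considered.

The leading-order evolution exponentiates as it does for the signal, which determines how interference events should be showered near the peak. A complete NNLO prediction still requires the non-logarithmic term and the power corrections away from the resonance.
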